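\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcounter{result}
\newtheorem{theo}[result]{Theorem}
\newtheorem{coro}[result]{Corollary}
\newtheorem{lemm}[result]{Lemma}
\newtheorem{prop}[result]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hol}{\operatorname{hol}}

\title{Optimal bounds for the numbers-on-foreheads game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
How large must $n$ random integers $1\leq X_1<\dots<X_n$ be allowed to get, if any two subsequences of equal length are to be within total variation distance $\epsilon$? Jakobsen showed that for fixed $n$ and small $\epsilon$ the answer is a tower of $n-2$ twos with $\Theta(1/\epsilon)$ on top, where the constants depend on $n$.

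We find the smallest possible distance, up to absolute constant factors, for every $n$ and every range of values. When $\epsilon$ is small compared with $1/n$, the top of the tower is $\Theta(1/(n\epsilon))$. When $\epsilon$ is large compared with $1/n$, the height of the tower is $n-\Theta(\epsilon n)$, and the height is linear in $n$ for every fixed $\epsilon<1$. We also find the exact asymptotic value of the numbers-on-foreheads game: for fixed $n\geq4$ and numbers up to $N$ it is $(1+o(1))/(n\log^{n-2}N)$, where the logarithm is iterated $n-2$ times.

\section{Introduction}

A dealer picks $n$ distinct integers between $1$ and $N$ and hands them out in random order to $n$ gamblers, each of whom sees every number except his own. A gambler then names two ranks. He is paid a dollar if his number has the first of these ranks, and pays a dollar if it has the second. What is this game worth to him?

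Jakobsen~\cite{Jak} introduced the game and tied it to the following problem. A random sequence $X_1<\dots<X_n$ has \emph{$\epsilon$-indistinguishable subsets} if any two of its subsequences of equal length are within total variation distance $\epsilon$. Let $N(n,\epsilon)$ be the least $N$ for which such a sequence exists in $\{1,\dots,N\}$. Jakobsen proved that for fixed $n$ and small $\epsilon$ this is a tower of $n-2$ twos with $\Theta(1/\epsilon)$ on top, and that the game is worth $\Theta(1/\log^{n-2}N)$. His construction has $O(n^2/\epsilon)$ on top of the tower. His lower bound has $(18^{n-3}(n-2)!\,\epsilon)^{-1}$ on top, and applies only when this exceeds $1$. The sequences are used in~\cite{JSC} to implement extensive-form games for players who have a clock. Gravin, Sun and Tang~\cite{GST} later obtained bounds of the same tower type while studying online algorithms that only compare their inputs.

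We close the gap in $n$ and remove the restriction on $\epsilon$. With all constants absolute, we show that
\begin{align*}
N(n,\epsilon)&=\exp_2^{n-2}\left(\Theta\left(\frac1{n\epsilon}\right)\right)&&\text{for }0<\epsilon\leq c/n,\\
\log^*N(n,\epsilon)&=n-\Theta(\epsilon n)&&\text{for }C/n\leq\epsilon\leq 1/2,
\end{align*}
and that $\log^*N(n,\epsilon)=\Omega\bigl(n/\log\frac2{1-\epsilon}\bigr)$ for all $\epsilon<1$. In particular, for a given small $n\epsilon$ the top of the tower does not grow with $n$. Theorem~\ref{theo:range} gives the order of magnitude of the best distance, and of the values of both of Jakobsen's games, for all $3\leq n\leq N$.

For fixed $n\geq4$ we go beyond the order of magnitude. Theorem~\ref{theo:sharp} shows that the game above is worth
\[\frac{1+o(1)}{n\log^{n-2}N}\qquad\text{as }N\to\infty,\]
and it places the top of the tower in $N(n,\epsilon)$ between $\frac{1-o(1)}{(n-2)\epsilon}$ and $\frac{2+o(1)}{(n-2)\epsilon}$ as $\epsilon\to0$. For $n=4$ the smaller value is correct. For $n\geq5$ we leave this factor of two open.

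Several ingredients come from earlier work. From~\cite{Jak} we take the idea of using one sequence as the logarithms of the gaps of the next, the three-term progression that starts the construction, the use of monotone gaps in the lower bound, and the bet on the logarithm of a gap. We measure gaps by heights in a binary tree, as in the stepping-up lemma~\cite{EHR}. Recursing on such heights, with ties allowed, is the idea of the \texttt{TreeLog} algorithm for private learning of thresholds~\cite{KLMNS}, and Cohen et al.~\cite{CLNSS} showed in that setting that one need not pay for each level of the recursion separately. Those algorithms discard many points per level, while we can afford only one. The monotone bets in Section~\ref{sec:fixed} generalise the random threshold in Cover's guessing game~\cite{Cov}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$ unless written $\ln$, and $\exp_2(x)=2^x$. As in~\cite{Jak}, $\log^k$ and $\exp_2^k$ are $k$-fold iterates. The least $k\geq0$ with $x\leq\exp_2^k(1)$ is $\log^*x$. Constants in $O$, $\Omega$ and $\Theta$ are absolute, and so are constants called $c$ or $C$.

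For a sequence $x$, the subsequence indexed by a set $I$ is $x_I$. Deleting the $i$th entry gives $x_{-i}$, which we call a \emph{face} of $x$. The vector of differences between consecutive entries, or \emph{gaps}, is $\Delta x$, and $\Delta x_I$ means $\Delta(x_I)$. The standard unit vectors are $e_i$. The total variation distance between the laws of $X$ and $Y$ is
\[\delta(X,Y)=\sup_A|\Pr(X\in A)-\Pr(Y\in A)|.\]

\subsection{Paper outline}
Section~\ref{sec:games} expresses the values of the games through the laws of the faces, and Section~\ref{sec:tv} collects the facts about total variation that we use. Section~\ref{sec:construction} contains the dealer's strategies. Section~\ref{sec:lower} contains the gambler's strategies and ends with the main theorems. The proofs do not rely on the bounds in~\cite{Jak}.

\section{The games and total variation distance}\label{sec:games}

Let $3\leq n\leq N$. In both games of~\cite{Jak}, the dealer chooses the law of a strictly increasing sequence $X\in[N]^n$.
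\begin{itemize}
\item In Game 1 the gambler sees $X_{-i_0}$ for a uniformly random $i_0\in[n]$. He names $i$ and $j$ and receives $\one[i=i_0]-\one[j=i_0]$. This is the game of the introduction.
\item In Game 2 he names $i$ and $j$ first. A fair coin decides whether he sees $X_{-i}$ or $X_{-j}$, and he bets a dollar on which it is.
\end{itemize}
We write $v_1=v_1(n,N)$ and $v_2=v_2(n,N)$ for the values. For laws $P_1,\dots,P_n$ on a common set let
\[W(P_1,\dots,P_n)=\sum_y\left(\max_iP_i(y)-\min_iP_i(y)\right),\]
with an integral in place of the sum if the laws have densities. For a random sequence $X$, let $W(X)$ be this quantity for the laws $P_i$ of the faces $X_{-i}$, and put
\[\epsilon_2(X)=\max_{i,j}\delta(X_{-i},X_{-j}),\qquad \epsilon_*(X)=\max_{|I|=|J|}\delta(X_I,X_J).\]
Let $v_*=v_*(n,N)$ be the minimum of $\epsilon_*(X)$ over the dealer's strategies. Thus $N(n,\epsilon)$ is the least $N$ with $v_*(n,N)\leq\epsilon$.

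\begin{prop}\label{prop:values}
We have $v_1=\min_XW(X)/n$ and $v_2=\min_X\epsilon_2(X)$. Every random sequence of length $n$ satisfies $2\epsilon_2(X)\leq W(X)\leq2n\epsilon_2(X)$. In particular $v_1\leq2v_2\leq2v_*$.
\end{prop}
\begin{proof}
On seeing $y$ in Game 1, the best reply is to name a maximiser and a minimiser of $i\mapsto P_i(y)$. In Game 2 it is to bet on the likelier face, which earns $\delta(X_{-i},X_{-j})$. For the inequalities, sum
\[|P_i(y)-P_j(y)|\leq\max_kP_k(y)-\min_kP_k(y)\leq\sum_k|P_k(y)-P_1(y)|\]
over $y$.
\end{proof}

We describe the gambler's strategies by \emph{bets}. A bet $F$ assigns a vector $F(y)\in\R^n$ to each sequence $y$ of length $n-1$. Its \emph{score} on a sequence $x$ of length $n$ is
\[S_F(x)=\sum_{i=1}^nF_i(x_{-i}).\]

\begin{prop}\label{prop:score}
If $\sum_iF_i(y)=s$ and $\sum_i|F_i(y)|\leq A$ for all $y$, then $\E S_F(X)\leq s+\frac12(A+|s|)W(X)$.
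\end{prop}
\begin{proof}
We have $\E S_F(X)-s=\sum_y\sum_i(F_i(y)-s/n)P_i(y)$. For each $y$ the positive coefficients $F_i(y)-s/n$ have the same total size as the negative ones, and this size is at most $(A+|s|)/2$.
\end{proof}

\section{Properties of total variation distance}\label{sec:tv}

We use the following standard facts without comment. The distance $\delta$ satisfies the triangle inequality, and it does not increase when the same random map is applied to both arguments. The distance between two mixtures with the same weights is at most the average distance between their components. The distance between two product laws is at most the sum of the distances between their factors. Conditioning on an event of probability $1-\eta$ moves a law by at most $\eta$. Finally, if $U$ is uniform on an interval of $K$ integers, or on a real interval of length $K$, then $\delta(U,U+a)\leq|a|/K$, where $a$ is an integer in the first case.

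The quantity $W$ also behaves well under random maps.

\begin{prop}\label{prop:W}
Let $\mathcal K$ be a random map. If each of $P_1',\dots,P_n'$ is within distance $\eta$ of one of $\mathcal K(P_1),\dots,\mathcal K(P_m)$, then $W(P_1',\dots,P_n')\leq W(P_1,\dots,P_m)+4n\eta$.
\end{prop}
\begin{proof}
The probability of $w$ under any $\mathcal K(P_j)$ lies between $\sum_y\Pr(\mathcal K(y)=w)\min_iP_i(y)$ and $\sum_y\Pr(\mathcal K(y)=w)\max_iP_i(y)$. Summing over $w$ proves the case $\eta=0$. Moving one law by $\eta$ changes the sum of the maxima and the sum of the minima by at most $2\eta$ each.
\end{proof}

\section{Construction}\label{sec:construction}

In this section sequences are strictly increasing and indexed by an interval of integers. They take integer values unless we say otherwise. Until the last step of a construction only their gaps matter.

\begin{defi}
A random sequence $Z$ of length $m$ is \emph{$G$-bounded} if all its gaps are at most $G$. It is \emph{stationary} if $\Delta Z_{-1}$ and $\Delta Z_{-m}$ have the same law. We write $W_\Delta(Z)$ for the value of $W$ on the laws of $\Delta Z_{-1},\dots,\Delta Z_{-m}$.
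\end{defi}

If $Z$ is stationary and $I$ is an interval, then the law of $\Delta Z_I$ depends only on $|I|$. We will keep this property exactly. Errors then arise only at \emph{holes} of $I$, meaning integers between $\min I$ and $\max I$ that are not in $I$. Their number is $\hol(I)$.

\subsection{Lengthening a sequence}

Let $Z=(Z_1,\dots,Z_m)$ be $G$-bounded, let $Q\geq2$ be an integer, and put $H=mGQ$. Take $U$ uniform on $[H]$ and independent of $Z$, and let $E_i\in[H]$ be congruent to $U+Z_i$ modulo $H$. We define two sequences of length $m+1$, whose gaps are independent given $E_1,\dots,E_m$.
\begin{itemize}
\item $Z^+$ has indices $0,\dots,m$, and $Z^+_i-Z^+_{i-1}$ is uniform on $[Q^{E_i}]$.
\item $Z^-$ has indices $1,\dots,m+1$, and $Z^-_{i+1}-Z^-_i$ is uniform on $[Q^{H+1-E_i}]$.
\end{itemize}
For an index set $I$, let $I^+$ be $I$ without its least element and $I^-$ be $I$ without its greatest element. Both are empty if $I$ is.

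\begin{lemm}\label{lemm:step}
The sequence $Z^\pm$ is $Q^H$-bounded, and it is stationary if $Z$ is. For $|I|\geq2$, the vector $\Delta Z^\pm_I$ is within distance $3m/Q$ of $\mathcal K(\Delta Z_{I^\pm})$, where the random map $\mathcal K$ depends only on the sign, $H$, $Q$ and $|I|$.
\end{lemm}
\begin{proof}
We treat $Z^+$; the other case is its mirror image. Put $A_i=Z_i^+-Z_{i-1}^+$. Each single $E_i$ is uniform and independent of $Z$. Hence, for nonempty $J\subseteq[m]$, the vector $(A_i)_{i\in J}$ is obtained from $\Delta Z_J$ by a random map depending only on $H$, $Q$ and $|J|$. This proves stationarity, and it remains to compare $\Delta Z_I^+$ with $(A_i)_{i\in I^+}$.

With probability at least $1-mG/H=1-1/Q$ we have $E_1<\dots<E_m$. Fix such values. If $i<j$ are consecutive elements of $I$, then $Z_j^+-Z_i^+$ is $A_j$ plus an independent amount of at most $\sum_{t<E_j}Q^t\leq2Q^{E_j-1}$. It is therefore within $2/Q$ of $A_j$. There are at most $m$ such pairs and they use disjoint sets of gaps, so the total error is at most $(2m+1)/Q$.
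\end{proof}

We now iterate this step. In part (b) the signs are random. This spreads the starting sequence evenly over all its possible positions, and gains a factor of order $n$.

\begin{lemm}\label{lemm:tower}
There is an absolute constant $\ell_*$ with the following property. Let $3\leq m\leq n$, let $Z$ be $G$-bounded of length $m$, and suppose $\ell=\lceil\log G\rceil\geq\max(m,\ell_*)$. Put $N=\exp_2^{n-m}(G\ell^{10})$.
\begin{enumerate}
\item[(a)] There is a sequence $X\in[N]^n$ with $W(X)\leq W_\Delta(Z)+O(n\ell^{-6})$.
\item[(b)] If $Z$ is stationary and $\delta(\Delta Z_{-i},\Delta Z_{-m})\leq\eta$ for all $i$, then there is a sequence $X\in[N]^n$ with
\[\epsilon_*(X)\leq\frac{(m-1)^2\eta}{2(n-m+1)}+O\left(\frac1{n\ell^3}\right).\]
\end{enumerate}
\end{lemm}
\begin{proof}
Put $r=n-m$ and $G_0=G$, and define
\[m_k=m+k,\quad \ell_k=\lceil\log G_k\rceil,\quad Q_k=\ell_k^7,\quad H_k=m_kG_kQ_k,\quad G_{k+1}=Q_k^{H_k}.\]
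Then $\ell_{k+1}\geq2\ell_k$ and $m_k\leq\ell_k$. Given $r$ signs, start with $Z^{(0)}=Z$ and obtain $Z^{(k+1)}$ from $Z^{(k)}$ by Lemma~\ref{lemm:step} with parameter $Q_k$. The error in this step is at most $3\ell_k^{-6}$. Shift the indices so that $Z^{(r)}$ is indexed by $[n]$, and set $X_i=U+Z^{(r)}_i-Z^{(r)}_1$ with $U$ independent and uniform on $[H_r]$.

Write $T_k=G_k\ell_k^{10}$. If $\ell_*$ is large enough, then
\[\log T_{k+1}\leq2\log G_{k+1}\leq14G_k\ell_k^8\log\ell_k\leq T_k.\]
Hence $X_n\leq2H_r\leq T_r\leq N$. Moreover, $X_I$ is within $1/Q_r\leq\ell^{-6}/n$ of the sequence that has gaps $\Delta Z_I^{(r)}$ and starts at an independent uniform point of $[H_r]$.

For $I\subseteq[n]$ put $I_r=I$, and let $I_k$ be $I_{k+1}^+$ or $I_{k+1}^-$ according to the sign used to make $Z^{(k+1)}$. If $I$ misses one index, then $I_0$ indexes a face of $Z$. So for fixed signs, each face of $X$ is within $O(\ell^{-6})$ of the image of some $\Delta Z_{-j}$ under one common random map. Proposition~\ref{prop:W} now gives (a).

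For (b), choose $\theta$ uniformly from $[0,1]$, and given $\theta$ let each sign independently be $+$ with probability $\theta$. The number of plus signs among any $s$ specified steps is then uniform on $\{0,\dots,s\}$. Fix $I$ and let $J=[\,|I|\,]$. For given signs write
\[\beta_k=\delta\bigl(\Delta Z^{(k)}_{I_k},\Delta Z^{(k)}_{J_k}\bigr).\]
Each $J_k$ is an interval, so $\beta_k=0$ if $I_k$ has no holes. Otherwise, for $k\geq1$, Lemma~\ref{lemm:step} gives $\beta_k\leq\beta_{k-1}+6\ell_{k-1}^{-6}$.

We also have $\beta_0\leq\eta\hol(I_0)$. Indeed, let $i$ be a hole of $I_0$, and close it by lowering by one all elements above $i$. The gap vectors for the old and the new index set are the same function of $\Delta Z_{-i}$ and $\Delta Z_{-m}$ respectively, so closing a hole costs at most $\eta$. Altogether,
\begin{equation}\label{eq:holes}
\beta_r\leq\eta\hol(I_0)+6\sum_{k=1}^r\ell_{k-1}^{-6}\hol(I_k).
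\end{equation}

Suppose that $I$ misses $t$ indices. The set $I_k$ is obtained by removing the $p$ least and the $r-k-p$ greatest elements of $I$, where $p$ is uniform on a set of $n-m_k+1$ values. If $t\geq m_k-1$ it has no holes. Otherwise it has $m_k-t$ elements, and each missing index is a hole for at most $m_k-t-1$ values of $p$. Hence
\[\E\hol(I_k)\leq\frac{(m_k-1)^2}{4(n-m_k+1)}\leq\frac{m_k^3}n.\]
Average (\ref{eq:holes}) over the signs and use $m_k\leq2\ell_{k-1}$. This bounds $\delta(X_I,X_J)$ by half the expression in (b), and the triangle inequality finishes the proof.
\end{proof}

\subsection{Starting sequences}

Our first starting sequence is the three-term progression of~\cite{Jak}.

\begin{prop}\label{prop:three}
Put $L=\log^{n-2}N$. As $L\to\infty$, uniformly in $n\geq3$,
\[v_*(n,N)\leq\frac{2+o(1)}{(n-2)L}.\]
\end{prop}
\begin{proof}
Let $\ell=\lfloor L-10\log L\rfloor$ and $Z=(0,2^K,2^{K+1})$ with $K$ uniform on $[\ell]$. This is stationary and $2^\ell$-bounded, and Lemma~\ref{lemm:tower}(b) applies with $\eta=1/\ell$. The resulting numbers are at most $\exp_2^{n-2}(\ell+10\log\ell)\leq N$.
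\end{proof}

To lower the height of the tower, we string together many short sequences.

\begin{prop}\label{prop:blocks}
There is an absolute constant $C_0$ such that the following holds for all $K,m\geq3$, with $G=\exp_2^{K+C_0}(1)$. Some stationary $G$-bounded sequence $Z$ of length $m$ has $\delta(\Delta Z_{-i},\Delta Z_{-m})=O(1/K)$ for all $i$.
\end{prop}
\begin{proof}
Proposition~\ref{prop:three} gives a sequence $Y\in[B]^K$ with $\epsilon_*(Y)=O(1/K)$, where $B=\exp_2^{K-2}(L_0)$ for an absolute integer $L_0$. Partition $\Z$ into consecutive blocks by the stationary renewal process whose block lengths are uniform on $[K]$. Any given interval of length at most $K$ is a block with probability $2/(K(K+1))$. Number the blocks consecutively. If block $s$ has length $t$, fill it with an independent copy of $(sB+Y_1,\dots,sB+Y_t)$. This gives a sequence $(Z_i)_{i\in\Z}$ whose gaps are stationary and at most $2B\leq G$.

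Delete $Z_i$ and lower all later indices by one. We claim that this moves the law of the whole gap process by $O(1/K)$. The index $i$ is at an end of its block with probability at most $4/K$. Otherwise its block is $\{i-a,\dots,i+b\}$ with $a,b\geq1$. Match this event with the event that $\{i-a,\dots,i+b-1\}$ is a block of the unmodified process. Matched events have equal probability, and distinct pairs $(a,b)$ give disjoint events on each side. On matched events the other blocks have the same law, while the distinguished block holds one of two subsequences of $Y$ of length $a+b$. This proves the claim. Now keep only $Z_1,\dots,Z_m$.
\end{proof}

We fix $C_0$ so large that $\ell=\log G$ also satisfies $\ell\geq\max(2K,\ell_*)$ and $G\ell^{10}\leq2^G$.

\begin{coro}\label{coro:blocks}
For $3\leq n\leq N$,
\[v_*=O\left(\frac{\max(1,n-\log^*N)}n\right)\qquad\text{and}\qquad v_2=O\left(\frac1{1+\log^*(N/n)}\right).\]
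\end{coro}
\begin{proof}
Let $s=\max(2,n+1-\log^*N)$, so that $N\geq\exp_2^{n-s}(1)$. Put $K=s+C_0+1$ and $m=2K$. If $m>n/2$ the first bound is trivial. Otherwise apply Lemma~\ref{lemm:tower}(b) to the sequence of Proposition~\ref{prop:blocks}. The numbers are at most $\exp_2^{n-2K}(2^G)=\exp_2^{n-s}(1)$, and $\epsilon_*(X)=O(K/n)$.

For the second bound put $K=\log^*(N/n)-C_0-2$. We may assume $K\geq3$. Take $Z$ from Proposition~\ref{prop:blocks} with $m=n$, and let $X_i=U+Z_i-Z_1$ with $U$ independent and uniform on $[KG]$. Given $Z$, the first entry of each face is within $1/K$ of $U$, so $\epsilon_2(X)=O(1/K)$. Finally $X_n\leq(K+n)G\leq n2^G\leq N$.
\end{proof}

The next construction gives the dealer a strategy in Game 1 when $N$ is small. We will also use it to choose random index sets in the lower bound.

\begin{prop}\label{prop:heavy}
For $3\leq m\leq n$ there is a random strictly increasing $J\in[n]^m$ with
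\[\sum_I\max_i\Pr(J_{-i}=I)=O\left(\frac n{n-m+1}\right).\]
\end{prop}
\begin{proof}
The case $m=n$ is trivial. Otherwise let $\eta=\min\left(\frac12,\frac{n-m}{4m}\right)$, and let $\xi_1,\dots,\xi_m$ be independent with law
\[p(0)=1-\eta,\qquad p(k)=\frac{4\eta}{k(k+1)(k+2)}\quad(k\geq1).\]
Their mean is $2\eta$. Put $J_i=\sum_{j\leq i}(1+\xi_j)$. By Markov's inequality, $J_m\leq n$ with probability at least $1/2$. Since $p$ is nonincreasing,
\[\Pr(1+\xi_1+\xi_2=k)\leq2p(\lfloor k/2\rfloor)=O(p(k)/\eta)\qquad(k\geq1).\]
For $i<m$, deleting $J_i$ merges two steps and leaves the others unchanged. Therefore $\Pr(J_{-i}=I)=O(1/\eta)\Pr(J_{-m}=I)$ for all $i$ and $I$. Sum over $I$, and note that conditioning on $J_m\leq n$ at most doubles each probability.
\end{proof}

\subsection{An optimal sequence of length four}

Starting from three terms gives $W(X)$ of about $2/L$ in Game 1. We can halve this by starting from four terms and making the discrepancies between the faces cancel wherever the two gaps of a face have bounded ratio.

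\begin{prop}\label{prop:four}
Fix $n\geq4$ and put $L=\log^{n-2}N$. As $N\to\infty$ we have $v_1\leq(1+o(1))/(nL)$. If $n=4$, then also $v_*\leq(1+o(1))/(2L)$.
\end{prop}
\begin{proof}
We first work with real sequences up to scaling. The \emph{shape} of a triple with gaps $(a,b)$ is $\ln(b/a)$. A quadruple with gaps $(1,e^r,e^{2r})$ has faces of shapes $r,\chi(r),\psi(r),r$, where
\[\psi(r)=r+\ln(1+e^r),\qquad \chi(r)=-\psi(-r)=r-\ln(1+e^{-r}).\]
Both are increasing bijections of $\R$. We have $\psi(0)=\ln2=-\chi(0)$ and $\psi-\chi\geq\ln4$.

Define $p$ on $[-\ln2,\infty)$ by setting $p=1/\ln4$ on $[-\ln2,\ln2]$ and requiring
\begin{equation}\label{eq:p}
p(\psi(r))\psi'(r)=p(\chi(r))\chi'(r)
\end{equation}
for $r\geq0$. This determines $p$ successively on the images of $[-\ln2,\ln2]$ under the iterates of $\psi\circ\chi^{-1}$. The ratio $\chi'(r)/\psi'(r)=(2+e^r)/(1+2e^r)$ is decreasing and equals $1$ at $r=0$. By induction, $p$ is positive, continuous and nonincreasing on $[-\ln2,\infty)$.

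Extend $p$ to an even function. Then (\ref{eq:p}) holds for all real $r$, and its common value $f(r)$ is even. For $r\geq0$ we have $-\ln2\leq\chi(r)\leq r$ and $\chi'(r)\geq1$. Hence $f\geq p$ everywhere. By differentiation, (\ref{eq:p}) also gives
\[\int_{\chi(r)}^{\psi(r)}p=1\qquad\text{for all }r.\]
As $R\to\infty$ we have $\chi(R)=R+o(1)$ and $\psi(R)=2R+o(1)$. It follows that $p(R)\to0$ and $\int_R^{2R}p\to1$, so $\int_0^Rp\sim\log R$.

Let $\pi$ be the measure with density $p$ on $[-\chi(R),\chi(R)]$. Let $\tau$ be the probability measure with density $p$ on $[\chi(R),\psi(R)]$, and let $\bar\tau$ be its reflection in $0$. Since
\[\int_{-R}^Rf=\int_{-\chi(R)}^{\psi(R)}p=1+\int_{-R}^Rp+o(1),\]
the measure $\nu$ with density $f-p$ on $\R$ is a probability measure.

We add two measures on quadruples. The first has gaps $(1,e^r,e^{2r})$, where $r$ has density $f$ on $[-R,R]$. Up to errors of total mass $o(1)$, the shapes of its four faces are distributed as
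\[\pi+\nu,\qquad\pi+\bar\tau,\qquad\pi+\tau,\qquad\pi+\nu.\]
The second has gaps $(1,e^{-t},e^u)$, where $t$ and $u$ are independent with laws $\tau$ and $\nu$. Its faces have shapes
\[t+u,\qquad u-\ln(1+e^{-t}),\qquad\ln(e^u+e^{-t}),\qquad-t.\]
Up to $o(1)$ these have laws $\tau,\nu,\nu,\bar\tau$. For the first, the density of $\tau$ is monotone on its support and has supremum $o(1)$, so any fixed translation moves it by $o(1)$; now average over $u$. For the second and third, $u$ and $e^u$ have fixed integrable densities and are translated by $o(1)$. We discard the part where $|u|>R$, which has mass $o(1)$.

The sum of the two measures has mass $(2+o(1))\log R$. Up to $o(1)$, faces $1$ and $3$ have shape distribution $\pi+\nu+\tau$, and faces $2$ and $4$ have $\pi+\nu+\bar\tau$. After normalising, the four laws of shapes have
\begin{equation}\label{eq:shapes}
W=\frac{1+o(1)}{\log R}\qquad\text{and pairwise distances at most}\qquad\frac{1+o(1)}{2\log R}.
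\end{equation}

All differences within these quadruples lie in $[e^{-3R},e^{3R}]$. Multiply the quadruple by $e^s$, with $s$ independent and uniform on $[3R,3R+R(\log R)^2]$, and call the result $x$. Given the unscaled quadruple, the natural logarithm of any difference in $x$ is within distance $3/(\log R)^2$ of $s$. The gaps of a face are determined by its shape and its first gap. So (\ref{eq:shapes}) also holds for the laws of $\Delta x_{-i}$, and the gaps of any two pairs are within $o(1/\log R)$ of each other.

Now let $Z_i=\lfloor V+x_i\rfloor$ with $V$ independent and uniform on $[0,1)$. Then $Z$ is strictly increasing, and $\Delta Z_I$ is obtained from $\Delta x_I$ by a random map depending only on $|I|$. Thus $W_\Delta(Z)\leq(1+o(1))/\log R$. Also $Z$ is $G$-bounded with $\log G=\Theta(R(\log R)^2)$. Lemma~\ref{lemm:tower}(a) gives a sequence $X$ with $W(X)\leq(1+o(1))/\log R$ and numbers at most $\exp_2^{n-2}((1+o(1))\log R)$. Choosing $\log R=(1-o(1))L$ proves the bound on $v_1$. For $n=4$ the lemma only applies a random translation, so the bounds on pairs and triples give the claim about $v_*$.
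\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section sequences are weakly increasing and consist of nonnegative integers. Let $d(u,v)$ be the least integer $t\geq0$ with $\lfloor u/2^t\rfloor=\lfloor v/2^t\rfloor$. For $u\leq v\leq w$ we have $d(u,w)=\max(d(u,v),d(v,w))$, and the two terms of the maximum are different unless both are $0$. The \emph{heights} of a sequence $x$ are the numbers $d_i=d(x_i,x_{i+1})$. Deleting an end entry of $x$ deletes the height next to it. Deleting an inner entry $x_i$ deletes the smaller of $d_{i-1}$ and $d_i$.

Fix a real number $L\geq1$ and put
\[M_3=\lceil2^L\rceil+1,\qquad M_{m+1}=2^{M_m}-1,\qquad\Lambda=\log M_3.\]
Then $M_m\geq\exp_2^{m-2}(L)+1$ by induction. Also $\Lambda\leq2L$, and $\Lambda=L+o(1)$ as $L\to\infty$. A sequence is \emph{at level $m$} if its entries are at most $M_m$. For $x=(x_1,\dots,x_r)$ at level $m\geq4$ define
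\[D^+x=\bigl(d(x_1,x_i)\bigr)_{i=2}^r,\qquad D^-x=\bigl(M_{m-1}-d(x_i,x_r)\bigr)_{i=1}^{r-1}.\]
These are weakly increasing sequences at level $m-1$, and they depend only on the heights of $x$. We have
\begin{equation}\label{eq:faces}
D^+(x_{-i})=(D^+x)_{-(i-1)}\quad(i>1),\qquad D^-(x_{-i})=(D^-x)_{-i}\quad(i<r).
\end{equation}

\subsection{A sharp bound for fixed $n$}\label{sec:fixed}

A strictly increasing sequence is \emph{rising} if its heights increase and \emph{falling} if they decrease. Equivalently, $D^+x$ or $D^-x$ respectively is strictly increasing. For a string of signs $\sigma=(\sigma_1,\dots,\sigma_t)$ write $D^\sigma=D^{\sigma_t}\cdots D^{\sigma_1}$. A strictly increasing $x$ has \emph{type} $\sigma$ if $D^\sigma x$ and all the intermediate sequences are strictly increasing.

If $x$ is rising, then so is each subsequence $x_I$, and $D^+(x_I)$ is a subsequence of $D^+x$. The same holds for falling sequences and $D^-$. Hence types pass to subsequences with more than $t$ entries. A sequence with at least three entries cannot be both rising and falling, so a sequence with at least $t+2$ entries has at most one type of length $t$. We call a sequence of length $n$ at level $n$ \emph{regular} if it has a type of length $n-3$.

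\begin{lemm}\label{lemm:regular}
For each $n\geq3$ there is a constant $C_n$, independent of $L$, with the following property. Let $\mu$ be a finite measure on strictly increasing sequences of length $n$ at level $n$, and suppose $|\mu(x_{-i}\in A)-\mu(x_{-j}\in A)|\leq\eta$ for all $i$, $j$ and $A$. Then the sequences that are not regular have measure at most $C_n\eta$.
\end{lemm}
\begin{proof}
We may take $C_3=0$, so let $n\geq4$. For a strictly increasing quadruple, let $s_i$ indicate that its $i$th face is rising. The vector $(s_1,s_2,s_3,s_4)$ is constant if the heights are monotone. It is $(0,0,1,1)$ if $d_1<d_2>d_3$, and it has the form $(1,s,s,0)$ if $d_1>d_2<d_3$. So $(s_1-s_4)+2(s_3-s_2)$ is the indicator that the heights are not monotone.

Apply this to each of the $n-3$ consecutive quadruples of $x$. The faces of such a quadruple occupy the same three positions in four faces of $x$. Hence the sequences that are neither rising nor falling have measure $b\leq3(n-3)\eta$.

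Let $\mu^+$ be the restriction of $\mu$ to rising sequences. For any $A$,
\[0\leq\mu(x_{-i}\in A\text{ and $x_{-i}$ is rising})-\mu^+(x_{-i}\in A)\leq b.\]
So $\mu^+$ satisfies the hypothesis with $\eta+b$ in place of $\eta$. By (\ref{eq:faces}), so does its image under $D^+$. Falling sequences are treated in the same way, and induction bounds the measure in question by $b+2C_{n-1}(\eta+b)$.
\end{proof}

Conditioning on regularity would lose a constant factor, because the irregular sequences can have probability of the same order as the advantage we seek. We avoid this by using a bet whose score is never negative.

\begin{prop}\label{prop:fixed}
Let $X$ be a random strictly increasing sequence of length $n\geq3$ at level $n$. Then
\[W(X)\geq\frac1{\Lambda+C_n}\qquad\text{and}\qquad\epsilon_2(X)\geq\frac1{(n-2)\Lambda+C_n}.\]
\end{prop}
\begin{proof}
Let $\sigma$ range over strings of $n-3$ signs. Let $\sigma'$ be $\sigma$ without its last sign (empty if $n=3$), and let $k=k(\sigma)$ be $2$ plus the number of plus signs. For strictly increasing $y$ of length $n-1$ at level $n$ we have $D^\sigma y=(\phi(y_{k-1}),\phi(y_k))$. Here $\phi$ is determined by the other entries of $y$, and is nondecreasing on the range that they leave for $y_{k-1}$ and $y_k$. Thus
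\[g_\sigma(y)=\Lambda^{-1}\log\max\bigl(1,\phi(y_k)-\phi(y_{k-1})\bigr)\in[0,1]\]
is nondecreasing in $y_k$ and nonincreasing in $y_{k-1}$. For $j\in\{k-1,k\}$ put $g_{\sigma,j}(y)=g_\sigma(y)\one[y_{-j}\text{ has type }\sigma']$, which has the same monotonicity in $y_j$. Define
\[F(y)=\frac12\sum_\sigma\Bigl(g_{\sigma,k}(y)(e_k-e_{k+1})+g_{\sigma,k-1}(y)(e_k-e_{k-1})\Bigr).\]
Its score on a strictly increasing $x$ is
\begin{equation}\label{eq:monotone}
\frac12\sum_\sigma\Bigl(\bigl[g_{\sigma,k}(x_{-k})-g_{\sigma,k}(x_{-(k+1)})\bigr]+\bigl[g_{\sigma,k-1}(x_{-k})-g_{\sigma,k-1}(x_{-(k-1)})\bigr]\Bigr).
\end{equation}
The faces $x_{-j}$ and $x_{-(j+1)}$ differ only in position $j$, where the former is larger. So every bracket is nonnegative. If $x$ has type $\sigma$ and $D^\sigma x$ has gaps $(a,b)$, then the term of $\sigma$ contributes
\[\frac{2\log(a+b)-\log a-\log b}{2\Lambda}\geq\frac1\Lambda.\]
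By Lemma~\ref{lemm:regular}, therefore,
\begin{equation}\label{eq:gain}
\E S_F(X)\geq\frac{1-C_n\epsilon_2(X)}\Lambda.
\end{equation}

For fixed $k\in\{2,\dots,n-1\}$ and $j\in\{k-1,k\}$, the sum of $g_{\sigma,j}(y)$ over all $\sigma$ with $k(\sigma)=k$ lies in $[0,1]$. This is because $y_{-j}$ determines $\sigma'$, and then $k$ determines $\sigma$. Grouping (\ref{eq:monotone}) by $k$ gives $\E S_F(X)\leq(n-2)\epsilon_2(X)$, which proves the second inequality.

Call $(\sigma,j)$ \emph{active} for $y$ if $j\in\{k-1,k\}$, the face $y_{-j}$ has type $\sigma'$, and the two entries of $D^\sigma y$ are different. We claim that at most two pairs are active. For $n=3$ there are only two pairs. For $n=4$ only one of $D^+y$ and $D^-y$ has different entries. Let $n\geq5$.

If $y$ is rising, every active pair has $\sigma_1=+$ and $j\geq2$. By (\ref{eq:faces}), the pair $((\sigma_2,\dots,\sigma_{n-3}),j-1)$ is then active for $D^+y$, and the claim follows by induction. The falling case is symmetric.

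Suppose $y$ is neither rising nor falling, and consider an active pair with $\sigma_1=+$. The sequence $D^+y$ has a tie, which disappears when the entry coming from $y_j$ is deleted. So it has exactly one tie, between the entries coming from $y_t$ and $y_{t+1}$ say, and $j\in\{t,t+1\}$. Both choices of $j$ give the same $D^+(y_{-j})$, so $\sigma'$ is determined by $y$. We cannot have $k=t+1$, since then the entries of $D^\sigma y$ would be equal. Thus $(k,j)$ is $(t,t)$ or $(t+2,t+1)$. The two extensions of $\sigma'$ have values of $k$ that differ by $1$, so at most one of these possibilities occurs. There is likewise at most one active pair with $\sigma_1=-$. This proves the claim.

It follows that $\sum_i|F_i(y)|\leq2$. As $\sum_iF_i(y)=0$, Proposition~\ref{prop:score} gives $\E S_F(X)\leq W(X)$. Combine this with (\ref{eq:gain}) and $\epsilon_2(X)\leq W(X)$.
\end{proof}

\subsection{A bound that does not deteriorate with $n$}

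The constants $C_n$ above grow quickly. We now build a bet whose advantage stays bounded below however many levels there are. The recursion needs to allow some ties.

A sequence is \emph{admissible} if no value other than its minimum and maximum is repeated. Subsequences of admissible sequences are admissible. The zero heights of an admissible sequence form an initial and a final run, either of which may be empty. A \emph{dip} is an index $j$ with $d_{j-1}>d_j<d_{j+1}$. If an admissible sequence has no dip, its heights are unimodal, that is, weakly increasing and then weakly decreasing. If it is also nonconstant, the greatest height occurs just once, and we call its index the \emph{peak}.

\begin{defi}
A \emph{good bet at level $m$ with gain $\gamma$} assigns a vector $F(y)\in\R^m$ to each admissible $y$ of length $m-1$ at level $m$, subject to the following conditions.
\begin{enumerate}
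\item[(B1)] $\sum_iF_i=1$ and $\sum_i|F_i|\leq4$.
\item[(B2)] $F_j+F_{j+1}\geq-1/4$ for $0\leq j\leq m$, where $F_0=F_{m+1}=0$.
\item[(B3)] Every sum $F_1+\dots+F_j$ and every sum $F_j+\dots+F_m$ is at least $-1/2$.
\item[(B4)] $F_1\geq0$ if $y$ has $d_1\leq d_2$, and $F_m\geq0$ if $y$ has $d_{m-2}\leq d_{m-3}$.
\item[(B5)] $F_1,F_m\leq1/2$ if $y$ is constant.
\item[(B6)] $S_F(x)\geq1+\gamma$ for every nonconstant admissible $x$ of length $m$ at level $m$.
\end{enumerate}
\end{defi}

By (B1), a constant sequence scores exactly $1$.

\begin{lemm}\label{lemm:base}
There is a good bet at level $5$ with gain $c/\Lambda\leq1/4$.
\end{lemm}
\begin{proof}
Let $X$ be a random nonconstant admissible sequence of length $5$ at level $5$, and put $\epsilon=\epsilon_2(X)$. For $i\leq3$, comparing positions $i$ and $i+1$ in two faces gives
\[\Pr(X_i=X_{i+1}<X_{i+2})=\Pr(X_i<X_{i+2})-\Pr(X_i<X_{i+1})\leq\epsilon.\]
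Similarly $\Pr(X_i<X_{i+1}=X_{i+2})\leq\epsilon$. So $X$ has a tie with probability at most $6\epsilon$. If $\epsilon<1/6$, condition on there being no tie and apply Proposition~\ref{prop:fixed} to get $13\epsilon\geq1/(3\Lambda+C_5)$. In either case $\epsilon=\Omega(1/\Lambda)$.

By the minimax theorem there is a random triple $(i,j,A)$ with $\Pr(x_{-i}\in A)-\Pr(x_{-j}\in A)=\Omega(1/\Lambda)$ for every nonconstant admissible $x$. Put
\[F(y)=\frac15(1,1,1,1,1)+\frac15\E\bigl[\one[y\in A](e_i-e_j)\bigr].\]
Its entries lie in $[0,2/5]$ and sum to $1$, so all six conditions hold.
\end{proof}

\begin{lemm}\label{lemm:lift}
Let $m\geq6$ and $T=\lfloor(m-1)/2\rfloor$. If there is a good bet $F'$ at level $m-1$ with gain $\gamma\in(0,1/4]$, then there is one at level $m$ with gain $(1-2^{1-T})\gamma$.
\end{lemm}
\begin{proof}
Put $\lambda_t=\min(1,2^{t-T})$. We define $F(y)$ from the heights of $y$ alone, in three cases.

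If $y$ is constant, let $F(y)=(e_1+e_m)/2$.

If $y$ has a dip, let $j\in\{2,\dots,m-3\}$ be the first one and put $F(y)=B^j$, where
\[B^2=\left(-\tfrac14,1,-\tfrac54,\tfrac32,0,\dots,0\right),\qquad B^{m-3}=\left(0,\dots,0,\tfrac32,-\tfrac54,1,-\tfrac14\right),\]
and $B^j=e_j-e_{j+1}+e_{j+2}$ for $2<j<m-3$.

Otherwise let $a$ be the peak of $y$ and put $b=m-1-a$. Set
\[F(y)=\begin{cases}\lambda_ae_{a+1}+(1-\lambda_a)\bigl(F'(D^-y),0\bigr)&\text{if }a\leq b,\\ \lambda_be_{a+1}+(1-\lambda_b)\bigl(0,F'(D^+y)\bigr)&\text{if }a\geq b.\end{cases}\]
If $a=b$ then $\lambda_a=1$, so the two lines agree. The sequences $D^\pm y$ are admissible. For example, $D^-y$ has its first $a$ entries equal, and then increases strictly until it reaches its maximum.

Conditions (B1)--(B5) are immediate in the first two cases. In the third, (B1)--(B3) are preserved by appending a zero and by taking convex combinations. For (B4), take $a\leq b$ and note that $F_m=0$. If $d_1\leq d_2$, then the first two entries of $D^-y$ are equal, so $F_1'(D^-y)\geq0$ by (B4) for $F'$. The case $a\geq b$ is symmetric.

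It remains to check (B6). Let $x$ be nonconstant and admissible, of length $m$.

\emph{Suppose that $x$ has a dip}, and let $j\in\{2,\dots,m-2\}$ be the first. The faces $x_{-j}$ and $x_{-(j+1)}$ have the same heights, so together they contribute at least $-1/4$ by (B2).

The heights $d_1,\dots,d_j$ are unimodal, and so is every subsequence of them. Hence, if $j\geq3$, each face $x_{-i}$ with $i<j$ has its first dip at $j-1$. These faces contribute
\[\sum_{i<j}B_i^{j-1}=\begin{cases}3/4&\text{if }j=3,\\3/2&\text{if }j=m-2,\\1&\text{otherwise.}\end{cases}\]
If $j=2$, the only such face is $x_{-1}$. Its heights begin with $d_2<d_3$, so it contributes at least $0$ by (B4).

Similarly, if $j\leq m-3$, each face $x_{-i}$ with $i\geq j+2$ has its first dip at $j$. These faces contribute $3/2$ if $j=2$, they contribute $3/4$ if $j=m-3$, and they contribute $1$ otherwise. If $j=m-2$, the only such face is $x_{-m}$, which contributes at least $0$ by (B4).

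So the score is at least $\frac32-\frac14$ when $j\in\{2,m-2\}$, and at least $\frac34+\frac34-\frac14$ otherwise. Both equal $5/4\geq1+\gamma$.

\emph{Suppose that $x$ has no dip.} Then neither has any face. Let $a$ be the peak of $x$ and $b=m-a$. By symmetry assume $a\leq b$, so that $b\geq T+1\geq3$. The sequence $z=D^-x$ is admissible and nonconstant, so $S_{F'}(z)\geq1+\gamma$.

First let $a\geq2$. The faces $x_{-i}$ with $i\leq a$ have peak $a-1$, and the others have peak $a$. The first line in the definition of $F$ is valid for all of them. Indeed, the only exception could be $i>a=b$, and there $\lambda_{b-1}=\lambda_a=1$. Also $z_{-1}=\dots=z_{-a}$. Using (\ref{eq:faces}) and then (B3),
\begin{align*}
S_F(x)&=\lambda_{a-1}+\lambda_a+(1-\lambda_a)S_{F'}(z)+(\lambda_a-\lambda_{a-1})\sum_{i\leq a}F_i'(z_{-1})\\
&\geq1+\gamma+\tfrac32\lambda_{a-1}-\left(\tfrac12+\gamma\right)\lambda_a\\
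&\geq1+\gamma.
\end{align*}
The last step uses $\lambda_a\leq2\lambda_{a-1}$ and $\gamma\leq1/4$.

Now let $a=1$. Every face has peak $1$, except that $x_{-1}$ may be constant. In that case $z_{-1}$ is constant too, and $F_1(x_{-1})=1/2\geq(1-\lambda_1)F_1'(z_{-1})$ by (B5). Either way,
\[S_F(x)\geq\lambda_1+(1-\lambda_1)S_{F'}(z)\geq1+(1-2^{1-T})\gamma.\qedhere\]
\end{proof}

The product of $1-2^{1-\lfloor(m-1)/2\rfloor}$ over all $m\geq6$ is positive. The two lemmas therefore give the following.

\begin{prop}\label{prop:good}
For every $m\geq5$ and $L\geq1$ there is a good bet at level $m$ with gain $\Omega(1/L)$.
\end{prop}

\subsection{The main theorems}

\begin{theo}\label{theo:range}
Let $3\leq n\leq N$ and $h=\log^*N$. The following estimates hold with absolute constants.
\begin{enumerate}
\item[(a)] If $h\geq n-1$, then each of $v_1$, $v_2$ and $v_*$ is
\[\Theta\left(\frac1{n\log^{n-2}N}\right).\]
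\item[(b)] If $h\leq n-2$, then
\begin{gather*}
v_*=\Theta\left(\frac{n-h}n\right),\qquad v_2=\Theta\left(\frac1{1+\log^*(N/n)}\right),\\
v_1=\Theta\left(\frac1{\min(n,N-n+1)}\right).
\end{gather*}
\end{enumerate}
\end{theo}
\begin{proof}
Put $L=\log^{n-2}N>1$ in case (a) and $L=1$ in case (b). In both cases $N\leq M_n$. Every strategy $X$ of the dealer has $W(X)=\Omega(1/L)$. This follows from Propositions~\ref{prop:good} and~\ref{prop:score} if $n\geq5$, and from Proposition~\ref{prop:fixed} if $n\leq4$. Hence
\begin{equation}\label{eq:basic}
2v_*\geq2v_2\geq v_1=\Omega\left(\frac1{nL}\right).
\end{equation}
In case (a) we have $v_*=O(1/(nL))$, by Proposition~\ref{prop:three} when $L$ exceeds a suitable constant and by Corollary~\ref{coro:blocks} otherwise. This proves (a).

In case (b), the upper bounds on $v_*$ and $v_2$ are Corollary~\ref{coro:blocks}. Proposition~\ref{prop:heavy}, used for sequences of length $n$ in $[N]$, gives $v_1=O\bigl(N/(n(N-n+1))\bigr)$, which is the stated upper bound. We turn to the three lower bounds.

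\emph{The bound on $v_1$.} The gambler can guess his number uniformly among the $N-n+1$ numbers that he does not see, name its rank as $i$, and choose $j$ uniformly. This shows $v_1\geq1/(N-n+1)-1/n$. Together with (\ref{eq:basic}) it gives the claim.

\emph{The bound on $v_*$.} By (\ref{eq:basic}) we may assume $n\geq5$. Put $m=\max(5,h+2)\leq n$. Then $N\leq M_m$, and there is a good bet $F$ at level $m$ with gain $\gamma=\Omega(1)$. Take $J$ from Proposition~\ref{prop:heavy}, independent of $X$, and write $w_i(I)=\Pr(J_{-i}=I)$ and $Y=X_{[m-1]}$. Since $\sum_Iw_i(I)=1$ for each $i$, conditions (B6) and (B1) give
\begin{align*}
\gamma\leq\E S_F(X_J)-1&=\sum_I\E\sum_iw_i(I)\bigl(F_i(X_I)-F_i(Y)\bigr)\\
&\leq8\epsilon_*(X)\sum_I\max_iw_i(I).
\end{align*}
Thus $\epsilon_*(X)=\Omega((n-m+1)/n)$. As $h\geq2$, we have $n-m+1\geq\max(1,n-h-2)\geq(n-h)/3$.

\emph{The bound on $v_2$.} Put $B=\lceil8N/n\rceil$ and $m=\max(5,\log^*B+2)$, so that $m=O(1+\log^*(N/n))$. We show $v_2=\Omega(1/m)$. If $n\leq2m$ this follows from (\ref{eq:basic}). Otherwise some $s\in[n-m]$ has $\E(X_{s+1}-X_s)\leq N/(n-m)\leq B/4$. Define
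\[Z_i=\min(X_{s+i}-X_s,B)\qquad(i\in[m]).\]
This is an admissible sequence at level $m$. It is nonconstant when $Z_1<B$, which has probability at least $3/4$. Propositions~\ref{prop:good} and~\ref{prop:score} give $W(Z)=\Omega(1)$. Each $Z_{-i}$ is the same function of $X_{-(s+i)}$, so $W(Z)\leq2m\epsilon_2(Z)\leq2m\epsilon_2(X)$.
\end{proof}

When $n$ is much larger than $\log^*N$, the gambler can repeat his test and push the distance close to $1$.

\begin{prop}\label{prop:amplify}
For $3\leq n\leq N$ and $h=\log^*N$ we have $v_*\geq1-2\exp(-c\lfloor n/(2h)\rfloor)$.
\end{prop}
\begin{proof}
We may assume $K=\lfloor n/(2h)\rfloor\geq1$. Theorem~\ref{theo:range}(b) gives $v_*(2h,N)\geq\alpha$ for an absolute $\alpha>0$. By the minimax theorem there is a random test $(I^0,I^1,A)$ with $|I^0|=|I^1|$ such that
\[\Pr(x_{I^1}\in A)-\Pr(x_{I^0}\in A)\geq\alpha\]
for every strictly increasing $x\in[N]^{2h}$.

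Choose $K$ disjoint intervals of $2h$ indices in $[n]$, and an independent copy $(I_t^0,I_t^1,A_t)$ of the test on each. For $\omega\in\{0,1\}^K$ let $I(\omega)=\bigcup_tI_t^{\omega_t}$. From $X_{I(\omega)}$, guess that $\omega_t=1$ if the part in interval $t$ belongs to $A_t$, and that $\omega_t=0$ otherwise.

Let $\omega$ and $\omega'$ be independent and uniform. Given $X$, the guesses made from $X_{I(\omega)}$ agree with $\omega$ independently, each with probability at least $(1+\alpha)/2$. The guesses made from $X_{I(\omega')}$ agree with $\omega$ independently with probability $1/2$. By Hoeffding's inequality, the event of at least $(1/2+\alpha/4)K$ agreements has probability at least $1-e^{-\alpha^2K/8}$ in the first case, and at most $e^{-\alpha^2K/8}$ in the second. So for some fixed choice of the tests, $\omega$ and $\omega'$, we have $\delta(X_{I(\omega)},X_{I(\omega')})\geq1-2e^{-\alpha^2K/8}$.
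\end{proof}

\begin{coro}\label{coro:N}
There are absolute constants $c,C>0$ such that the following hold for all $n\geq3$.
\begin{enumerate}
\item[(a)] If $0<\epsilon\leq c/n$, then $N(n,\epsilon)=\exp_2^{n-2}(\Theta(1/(n\epsilon)))$.
\item[(b)] If $C/n\leq\epsilon\leq1/2$, then $\log^*N(n,\epsilon)=n-\Theta(\epsilon n)$.
\item[(c)] If $0<\epsilon<1$, then $\log^*N(n,\epsilon)\geq cn/\log\frac2{1-\epsilon}$.
\end{enumerate}
\end{coro}
\begin{proof}
For small enough $c$, the inequality $v_*\leq c/n$ is impossible in case (b) of Theorem~\ref{theo:range}. So (a) follows from case (a) of that theorem. For (b), the theorem shows that $v_*\leq\epsilon$ forces $n-\log^*N=O(\epsilon n)$. It also shows that $N=\exp_2^t(1)$ suffices for $t=n-\lceil c'\epsilon n\rceil$, if $c'$ is small and $C$ is large. Part (c) is a rearrangement of Proposition~\ref{prop:amplify}.
\end{proof}

\begin{theo}\label{theo:sharp}
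Fix $n\geq4$ and let $N\to\infty$. Then
\[v_1=\frac{1+o(1)}{n\log^{n-2}N}\]
and
\[\frac{1-o(1)}{(n-2)\log^{n-2}N}\leq v_2\leq v_*\leq\frac{2+o(1)}{(n-2)\log^{n-2}N}.\]
For $n=4$, both $v_2$ and $v_*$ are $(1+o(1))/(2\log\log N)$.
\end{theo}
\begin{proof}
The lower bounds are Proposition~\ref{prop:fixed} with $L=\log^{n-2}N$. The upper bounds are Propositions~\ref{prop:three} and~\ref{prop:four}.
\end{proof}

\section{Conclusion}

We have found, up to absolute constants and for all $n$ and $N$, how well $n$ numbers from $[N]$ can hide their ranks. For fixed $n\geq4$ we have also found the asymptotic value of the numbers-on-foreheads game. Hiding all subsets is very different from hiding the rank of one missing number. By Theorem~\ref{theo:range}, the second task can be done to any fixed accuracy with $N$ linear in $n$. By Corollary~\ref{coro:N}, the first needs a tower of height proportional to $n$, even when the distance allowed is $0.99$. The leading constants of $v_2$ and $v_*$ for fixed $n\geq5$ remain open within the factor of two in Theorem~\ref{theo:sharp}.

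\end{document}
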